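\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\qed}{\hfill{\rule{7pt}{7pt}}\medskip}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\Gr}{{\rm Gr}}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of Saito's formula\\
for the characteristic class\\ of an $\ell$-adic sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
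\maketitle

\begin{abstract}
We give short proofs of two theorems of T.~Saito: the description of
the graded quotients of the logarithmic ramification filtration by
differential forms, and the formula expressing the characteristic
class of an $\ell$-adic sheaf through its logarithmic characteristic
cycle. The first follows by transport of structure. For the second, we
push a cycle class forward from a dilatation of the diagonal, after a
finite base change. The proofs use no nearby cycles, groupoids or
Fourier transform.
\end{abstract}

Let $X$ be a smooth scheme over a perfect field $k$ of characteristic
$p>0$, and let $\cF$ be a smooth $\ell$-adic sheaf on the complement
$j:U\to X$ of a divisor $D$ with simple normal crossings. Saito's paper
\cite{S} has two main results. The local one, \cite[Theorem 1.3.3]{S},
says that the graded quotients of the logarithmic ramification
filtration at a generic point of $D$ are killed by $p$, and attaches a
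logarithmic differential form to each of their characters. These forms
define a cycle $CC(\cF)$ on the logarithmic cotangent bundle. The
global result, \cite[Theorem 3.2.3]{S}, is the formula
$$C(j_!\cF)=(CC(\cF),X)_{T^*X(\log D)}$$
for the characteristic class. It assumes that the ramification is
bounded by a rational divisor $R$ and is non-degenerate, and it extends
a formula of Kato \cite{K} in rank one. We reprove both results, as
Theorems \ref{thmgr} and \ref{thmCC}, without using any result of
\cite{S}.

We keep the dilatation of the diagonal introduced by Abbes and Saito,
and shorten the argument in three places.

First, a covering of $U$ is defined over $k$. Its pull-back to a disc
over the algebraic closure of a local field is therefore invariant
under the $k$-automorphisms of that field which preserve the disc.
These automorphisms induce all the translations of the closed fiber.
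This proves the local theorem for all rational indices at once.

Second, we replace the first factor of $X\times X$ by a finite normal
covering, which may be singular. The dilatation becomes smooth over
this covering. If the covering trivializes $\cF$, an elementary purity
lemma shows that the pull-back of $\cF$ from the second factor extends
to a smooth sheaf along the wild part of the boundary (Proposition
\ref{prext}). Its restrictions to special fibers are then determined by
those to the generic ones.

Third, Saito pulls the class of the identity back to the dilatation and
compares it there with a cycle class. For this he needs the structure
of all the higher direct images of
${\cal H}om({\rm pr}_2^*\cF,{\rm pr}_1^*\cF)$ along the wild boundary,
which he obtains from a groupoid and the Fourier transform. He also
needs duality and a self-intersection formula on a singular scheme. We
push the cycle class forward to the product, where it is determined by
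its restriction to the open part. Only the underived direct image
occurs along the wild boundary, and the proof comes down to two
classical vanishing statements on the affine line (Proposition
\ref{prvan}).

Several ingredients are taken from earlier work. The class $e\cup[Y]$
in \S3.1 is the analogue of the one in \cite[\S3.1]{S}. Abbes and Saito
\cite{cc} already compute characteristic classes of tame sheaves and of
sheaves of rank one by comparison with a direct image from a blow-up,
using the uniqueness of the extension by zero of a correspondence. The
tame case of Proposition \ref{prvan} is a variant of
\cite[Lemma 2.2.4]{cc}. Translation invariance as a criterion for
additivity appears in \cite[\S2.1]{S}. Proving purity by lifting
differential operators is a classical method going back to Zariski; see
\cite{AK}.

The later treatments \cite{clean} and \cite{cot} develop the theory for
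Galois torsors and in a non-logarithmic form. In \cite{cot}, additivity
again comes from a groupoid. In \cite{gr}, which covers arbitrary
henselian fields, it comes from lifting a generic translation after a
reduction to integral indices. For the non-logarithmic characteristic
cycle, the formula for the characteristic class is now known for all
constructible sheaves \cite{YZ}, \cite{SXY}. Those proofs rest on the
theory of the singular support and the Milnor formula, and a comparison
of the two cycles would be needed to deduce the formula above.

From ramification theory we use only the facts (AS1) and (AS2) in
\S1.2. They precede \cite{S}, and (AS2) defines the map that the local
theorem is about. The other inputs are Abhyankar's lemma and the
standard formalism of \'etale cohomology and Chern classes.

\tableofcontents

\section*{Notation}

Throughout, $X$ is a smooth separated scheme of finite type and of
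dimension $d$ over $k$. We assume, as we may, that it is connected. The
components of $D$ are $D_1,\dots,D_m$, and $\Omega=\Omega^1_X(\log D)$.
We fix $R=\sum r_iD_i$ with rational $r_i\ge0$, and let $n$ be the least
common denominator of the $r_i$. We put $D^+=\bigcup_{r_i>0}D_i$ and
$U^+=X\setminus D^+$.

The coefficient ring $\Lambda$ is a finite extension of
${\mathbb Q}_\ell$, with $\ell\ne p$, or a finite local
${\mathbb Z}_\ell$-algebra in which $n$ is invertible. The first case
is that of \cite[Theorem 3.2.3]{S}, where $CC(\cF)$ is a cycle with
rational coefficients and the proof uses
${\mathbb Q}_\ell$-cohomology. We make no integral claim when $\ell$
divides $n$. Enlarging $\Lambda$, we fix a non-trivial character
${\mathbb F}_p\to\Lambda^\times$. The Artin--Schreier sheaf of a
function $\omega$ is denoted by $\cL(\omega)$. The sheaf $\cF$ is a
smooth sheaf of free $\Lambda$-modules of finite rank on $U$.

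\section{Ramification groups}

In \S1.1 we describe the dilatation over an arbitrary base. In \S1.2 we
take the base to be a valuation ring and prove the local theorem.

\subsection{Dilatations}

Let $Q$ be the affine scheme over $X\times X$ defined by the algebra
$$\cO_{X\times X}[\,{\rm pr}_1^*{\cal I}_{D_i}^{-1}\cdot
{\rm pr}_2^*{\cal I}_{D_i}\ ;\ i=1,\dots,m\,].$$
To describe it over a neighborhood of $(y,x)$, number the components so
that $D_1,\dots,D_b$ are those through $x$. Choose equations $t_i$ of
the $D_i$ near $y$, and \'etale coordinates $t'_1,\dots,t'_d$ near $x$
such that $D_i=\{t'_i=0\}$ for $i\le b$. Then $Q$ is obtained by
inverting the $t_i$ for $i>b$ and adjoining
$$v_i=t'_i/t_i\qquad(i\le b).$$
Thus $Q$ is smooth over the first factor, with \'etale coordinates
$v_1,\dots,v_b$, $t'_{b+1},\dots,t'_d$. The diagonal lifts to a section
with conormal sheaf $\Omega$. The open subscheme where all the $v_i$ are
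invertible is the log product $(X\times X)^\sim$.

Let $\pi:Y\to X$ be a morphism from a normal integral scheme such that
$V=\pi^{-1}(U)$ is not empty. Suppose that $\pi^*(nR)=nR_Y$ for an
effective Cartier divisor $R_Y$, with local equation $\rho$. Remove
from $Y\times_XQ$ the divisors $v_i=0$ for which $r_i>0$, and adjoin
$\rho^{-1}{\cal I}$ to the structure sheaf, where ${\cal I}$ is the
ideal of the section. We call the result $\overline P$, and let
$g:P\to\overline P$ be the open subscheme where all the $v_i$ are
invertible. We have a map
$$f=(p_1,p_2):\overline P\longrightarrow Y\times X$$
and a section $s:Y\to P$ lifting the graph $\gamma$ of $\pi$. If we use
the same coordinates on both factors, then over a neighborhood of the
graph the functions
\begin{equation}\label{equ}
u_i=(v_i-1)/\rho\quad(i\le b),\qquad u_i=(t'_i-t_i)/\rho\quad(i>b)
\end{equation}
are \'etale coordinates of $\overline P$ over $Y$. The construction
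commutes with base change in $Y$, and the coordinates show the
following.
\begin{itemize}
\item[(P1)] The map $p_1$ is smooth of relative dimension $d$, and the
conormal sheaf of $s$ is $\pi^*\Omega(R_Y)$.
\item[(P2)] Over $V$, the map $f$ identifies $P\subset\overline P$ with
$V\times U\subset V\times U^+$.
\item[(P3)] Over $R_Y$, both $P$ and $\overline P$ are equal to the
restriction $E$ of the normal bundle of $s$. The map $f$ contracts each
fiber $E_y$ to $\gamma(y)$.
\end{itemize}

\subsection{Graded quotients}

In this subsection $D$ is irreducible with generic point $\xi$, and
$R=rD$ with $r>0$. Let $K$ be the fraction field of $\cO^h_{X,\xi}$,
let $F$ be its residue field, and let $G^r\subset G_K$ be the
logarithmic ramification groups \cite{AS}. Let $G^{r+}$ be the closure
of $\bigcup_{r'>r}G^{r'}$, and put $\Gr^r=G^r/G^{r+}$.

Let $\overline K$ be an algebraic closure of the completion
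$\widehat K$, with valuation ring $\cO$ and residue field
$\overline F$. Let $\iota:\cO_{X,\xi}\to\cO$ be the inclusion. We apply
\S1.1 to $Y=\Spec\cO$, with $\rho^n=\iota(t_1)^{nr}$, and write
$P^{(r)}$ for $P$. Its closed fiber $\Theta$ is the $\overline F$-vector
space whose linear forms are
$$\Theta^\vee=\Omega_\xi\otimes
{\mathfrak m}_{\overline K}^{-r}/{\mathfrak m}_{\overline K}^{(-r)+}.$$
Here ${\mathfrak m}_{\overline K}^{-r}$ and
${\mathfrak m}_{\overline K}^{(-r)+}$ consist of the elements of
valuation $\ge-r$ and $>-r$.

Every finite Galois extension of $K$ comes from a Galois covering of
$U$, after $X$ is replaced by an \'etale neighborhood of $\xi$ with the
same residue field. We use the following facts.
\begin{itemize}
\item[(AS1)] \cite[3.15]{AS} The group $G^{0+}$ is the wild inertia
group.
\item[(AS2)] \cite[Corollary 4.12, Theorem 5.12]{AS2} Let $W\to U$ be
finite \'etale. Then $G^{r+}$ acts trivially on its fiber over
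$\overline K$ if and only if $p_2^*W$ extends from the generic fiber to
a finite \'etale covering of $P^{(r)}$. Restricting these extensions to
$\Theta$ defines a homomorphism $\pi_1(\Theta)\to G_K/G^{r+}$. Its image
is $\Gr^r$, and this group is abelian.
\end{itemize}
The extension in (AS2) is unique, because $P^{(r)}$ is normal.

\begin{lm}\label{lmlin}
A character $\theta\in H^1(\Theta,{\mathbb Q}/{\mathbb Z})$ with only
finitely many translates is the Artin--Schreier class of a unique linear
form.
\end{lm}
{\it Proof.}
The stabilizer of $\theta$ has finite index in $\Theta(\overline F)$, so
it is Zariski dense. The character
$\beta=+^*\theta-{\rm pr}_1^*\theta-{\rm pr}_2^*\theta$ vanishes on
$\{0\}\times\Theta$, and on $\Theta\times\{a\}$ for $a$ in the
stabilizer. Let $Z\to\Theta\times\Theta$ be the connected cyclic covering
defined by $\beta$. The second projection $Z\to\Theta$ has a section.
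Hence its generic fiber, being connected, is geometrically connected,
and so are the fibers over a dense open subset. One of these is a split
covering of $\Theta$. Therefore $\beta=0$. It follows that
$p\theta=[p]^*\theta=0$.

Thus $\theta$ is defined by an equation $z^p-z=\varphi$. Choose the
polynomial $\varphi$ without constant term and of least degree $e$, and
suppose $e\ge2$. Its leading form $\varphi_e$ is not a $p$-th power, so
$\partial_i\varphi_e\ne0$ for some $i$. The derivative of
$\varphi_e(x+y)-\varphi_e(x)-\varphi_e(y)$ with respect to $y_i$ at $y=0$
is $\partial_i\varphi_e(x)$. Hence the leading form of
$\varphi(x+y)-\varphi(x)-\varphi(y)$ has degree $e$ and is not a $p$-th
power. But this polynomial has the form $h^p-h$, since $\beta=0$. This
contradiction shows that $\varphi$ is linear. It is unique because no
non-zero linear form is equal to $h^p-h$.
\qed

Let $\pi_1^{\rm alg}(\Theta)$ be the quotient of
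$\pi_1^{\rm ab}(\Theta)$ whose characters are the Artin--Schreier
classes of linear forms.

\begin{thm}\label{thmgr}
The surjection $\pi_1^{\rm ab}(\Theta)\to\Gr^r$ factors through
$\pi_1^{\rm alg}(\Theta)$. Hence $\Gr^r$ is killed by $p$, and we obtain
an injection
$$\rsw:{\rm Hom}(\Gr^r,{\mathbb F}_p)\longrightarrow\Theta^\vee.$$
\end{thm}
{\it Proof.}
We show that every translation of $\Theta$ is induced by an automorphism
of the scheme $P^{(r)}$ commuting with $p_2$.

Lift $a\in\Theta(\overline F)$ to a section of $P^{(r)}$, with
coordinates $a_i\in\cO$. Its composite with $p_2$ is a $k$-homomorphism
$\iota':\cO_{X,\xi}\to\cO$ such that
\begin{equation}\label{eqcong}
\iota'\equiv\iota\quad\text{and}\quad
\iota'(t_1)/\iota(t_1)\equiv1\pmod\rho.
\end{equation}
It takes values in a finite extension $K'$ of $\widehat K$, and extends
by continuity to an embedding $\widehat K\to K'$. This embedding
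preserves the valuation and agrees with $\iota$ on residue fields. By
completeness, $K'$ is finite over its image. So it extends to an
automorphism $\sigma$ of $\overline K$, which necessarily preserves the
valuation. We have $\sigma\iota=\iota'$.

We may compose $\sigma$ on the right with any element of
${\rm Aut}(\overline K/\widehat K)$. This group surjects onto
${\rm Aut}(\overline F/F)$, so we may assume that $\sigma$ acts trivially
on $\overline F$. The residue of $\sigma(\rho)/\rho$ is an $n$-th root of
unity. As $n$ is the denominator of $r$, the inertia group produces all
these roots. So we may also assume that this residue is $1$.

The automorphism $\sigma\otimes1$ of $\cO\otimes_k\cO_X$ carries the
algebra of the dilatation defined by $\iota$ to that of the dilatation
defined by $\iota'$. These algebras are equal by (\ref{eqcong}). We thus
get an automorphism of $P^{(r)}$ commuting with $p_2$. On the
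coordinates (\ref{equ}) it is
$$u_1\mapsto\frac{\rho}{\sigma(\rho)}\cdot\frac{u_1-a_1}{1+\rho a_1},
\qquad u_i\mapsto\frac{\rho}{\sigma(\rho)}\,(u_i-a_i)\quad(i>1).$$
On $\Theta$ this is the translation by $-a$, as required.

These automorphisms lift to $p_2^*W$, and hence to its extension in
(AS2). So each covering of $\Theta$ obtained in (AS2) is isomorphic to
all its translates. A character of $\pi_1(\Theta)$ coming from $\Gr^r$
is killed by one such covering, and then so are its translates. They are
therefore finite in number, and Lemma \ref{lmlin} applies.
\qed

\section{Ramification along a divisor}

After a purity lemma in \S2.1, we extend $p_2^*\cF$ across the boundary
of the dilatation in \S2.2. In \S2.3 we deduce the vanishing on which the
computation of the characteristic class depends.

\subsection{Purity}

\begin{lm}\label{lmpur}
Let $P\to Y$ be a smooth morphism of normal schemes of finite type over
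$k$. Let $W$ be a torsor under a finite group $G$ over an open subscheme
of $P$ containing all points of codimension $\le1$. Let $B$ be the
complement of the largest open subscheme to which $W$ extends. Then $B$
meets each geometric fiber of $P\to Y$ in an open and closed subset.
\end{lm}
{\it Proof.}
We may assume that $P=\Spec A$ has \'etale coordinates $u_1,\dots,u_d$
over $Y$. By the assumption on codimension, the normalization of $A$ in
$W$ is $A'=\Gamma(W,\cO_W)$. Let $I_\sigma\subset A'$ be the ideal
generated by the elements $\sigma(a)-a$, for $\sigma\in G$. The set $B$
is the image of the locus where $G$ does not act freely, so it is
defined by the ideal $J=A\cap\bigcap_{\sigma\ne1}I_\sigma$.

Since $W$ is \'etale over $\bA^d_Y$, the substitution
$u\mapsto u+\varepsilon$ extends uniquely to an $\cO_Y$-algebra
homomorphism
$$A'\to A'[[\varepsilon_1,\dots,\varepsilon_d]],\qquad
a\mapsto\sum_\alpha\partial_\alpha(a)\varepsilon^\alpha,$$
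with $\partial_0={\rm id}$. By uniqueness, the $\partial_\alpha$ commute
with $G$ and extend the divided derivatives of $A$. By the Leibniz rule
they preserve each $I_\sigma$, and hence $J$. If $J$ vanishes at a closed
point of a geometric fiber, then so do all the Taylor coefficients of its
elements. Therefore $J$ vanishes on a neighborhood of that point in the
fiber.
\qed

\subsection{Bounded ramification}

Let $(X\times X)^{(R)}$ be the affine scheme over $(X\times X)^\sim$
defined by the algebra $\sum_{l\ge0}\cO([lR])\cdot{\cal J}^l$, where
${\cal J}$ is the ideal of the diagonal. Let $\delta^{(R)}$ be its
diagonal and $j^{(R)}$ the open immersion of $U\times U$. We put
$\cH_0={\cal H}om({\rm pr}_2^*\cF,{\rm pr}_1^*\cF)$. From now on we
assume Saito's first condition, that the log ramification of $\cF$ is
bounded by $R+$:
\begin{itemize}
\item[(R)] The identity of $\cF$ is the restriction to $U$ of a section
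of $\delta^{(R)*}j^{(R)}_*\cH_0$ on $X$.
\end{itemize}

Cover $X$ by finitely many open sets on which the $D_i$ have equations.
Let $\pi:Y\to X$ be the normalization in a field obtained by adjoining an
$n$-th root of each equation. If we adjoin roots of prime order one at a
time, and only when none exists already, then $\deg\pi$ divides a power
of $n$. So $\deg\pi$ is invertible in $\Lambda$. Since $Y$ is normal, the
roots define a Cartier divisor $R_Y$ as in \S1.1.

Let $j_P:V\times U\to P$ be the open immersion, let $\cF_V$ be the
pull-back of $\cF$ to $V$, and put
$$\cH={\cal H}om(p_2^*\cF,p_1^*\cF_V),\qquad\cM=j_{P*}\cH.$$
As ${\cal J}\cO_P\subset\rho\,\cO_P$, the map $P\to(X\times X)^\sim$
lifts to $(X\times X)^{(R)}$. The section in (R) therefore pulls back to
a section
$$e\in\Gamma(Y,s^*\cM)\qquad\text{with}\qquad e|_V={\rm id}_{\cF_V}.$$

Suppose for the moment that $\Lambda$ has finitely many elements. Let
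$W\to U$ be the smallest connected Galois covering trivializing $\cF$.
Let $Y'$ be the normalization of $Y$ in a compositum of $k(Y)$ and
$k(W)$. We mark with a prime the objects of \S1.1 over $Y'$.

\begin{pr}\label{prext}
Assume {\rm (R)}, and that $\Lambda$ has finitely many elements.

{\rm 1.} If $r_i=0$, then $\cF$ is tamely ramified along $D_i$.

{\rm 2.} The sheaf $p_2^*\cF$ on $V'\times U$ extends to a smooth sheaf
$\cG$ on an open subscheme of $P'$ containing $E'$.

{\rm 3.} If $r_i>0$, the group $G^{r_i+}$ at the generic point $\xi_i$ of
$D_i$ acts trivially on $\cF$. Let $n_\chi$ be the multiplicity in $\cF$
of a character $\chi$ of $\Gr^{r_i}$. On a geometric fiber $\Theta$ of
$E'$ over $\xi_i$, we have
$\cG|_\Theta\simeq\bigoplus_\chi\cL(\rsw\chi)^{\oplus n_\chi}$.
\end{pr}
{\it Proof.}
Let $B\subset P'$ be the complement of the largest open subscheme to which
$p_2^*W$ extends. We first show that $B$ does not meet $s(Y')$. In the
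strict localization of $P'$ at a point of $s(Y')$, the inverse image of
$V'\times U$ is connected, since $P'$ is normal. On it, $e$ defines a map
$p_2^*\cF\to p_1^*\cF_{V'}$ of smooth sheaves. This map is the identity
along the section, so it is an isomorphism. Its target is constant. Hence
$p_2^*W$ is trivial there, which proves the claim.

For each $i$, let $\cO$ be the valuation ring of \S1.2 at $\xi_i$. The map
$\Spec\cO\to X$ lifts to $Y'$, and the closed point can be sent to any
given point over $\xi_i$.

1. For every $r>0$, the induced map $P^{(r)}\to P'$ sends the generic fiber
into $V'\times U$ and the closed fiber into $s(Y')$. So it avoids $B$, and
$G^{r+}$ acts trivially by (AS2). Thus $G^{0+}$ acts trivially, and we
apply (AS1).

2. Let $w$ be a point of codimension one of $P'$ outside $V'\times U$. It
is a generic point of the fiber over a point $\zeta\in Y'$ lying over some
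$\xi_i$. If $r_i>0$, this fiber is irreducible and contains
$s(\zeta)\notin B$, so $w\notin B$. If $r_i=0$, then $W$ is tame along
$D_i$ by 1. Its ramification index divides the valuation of $t_i$ at
$\zeta$, because $k(W)\subset k(Y')$. This is also the valuation of
$t'_i=t_iv_i$ at $w$, so $w\notin B$ by Abhyankar's lemma
\cite[X 3.6]{SGA1}. We can now apply Lemma \ref{lmpur}. Each geometric
fiber of $E'$ is connected and has its origin outside $B$. Hence
$B\cap E'=\emptyset$.

3. By 2, the map $P^{(r_i)}\to P'$ avoids $B$. The assertions follow from
(AS2) and the definition of $\rsw$.
\qed

For general $\Lambda$ we pass to finite quotients. If $\Lambda$ is an
extension of ${\mathbb Q}_\ell$, we first replace $\cF$ by a lattice. The
lattice satisfies (R), because a section of a smooth sheaf on a connected
scheme is integral as soon as it is integral at one point. The quotients
$\cF/\ell^\nu\cF$ then satisfy (R). Thus $G^{r_i+}$ acts trivially on $\cF$
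in all cases. Since $\Gr^{r_i}$ is killed by $p$, the multiplicities
$n_\chi$ are the same for $\cF$ and for these quotients.

For a character $\chi$ of $\Gr^{r_i}$, the tensor power
$(\rsw\chi)^{\otimes n}$ is a geometric point over $\xi_i$ of the vector
bundle with sheaf of sections $\Omega^{\otimes n}(nR)|_{D_i}$. Let $S_\chi$
be its closure, with the reduced structure. Saito's second condition is the
following.
\begin{itemize}
\item[(C)] For every $i$ with $r_i>0$ and every $\chi$ with $n_\chi\ne0$,
the scheme $S_\chi$ is finite over $D_i$ and does not meet the zero section.
\end{itemize}

\begin{rmk}\rm
In \cite{S}, condition (C) is worded in terms of the generic fiber of a
``dual support''. Up to a sign convention that does not affect (C), this is
the set of $\omega^{\otimes n}$ such that $\cL(-\omega)$ occurs in the
pull-back of $j^{(R)}_*\cH_0$ to $\Theta\setminus\{0\}$. It is equal to the
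set of the $(\rsw\chi)^{\otimes n}$ with $n_\chi\neq0$. This is
\cite[Lemma 2.3.11]{S}, and it can be seen directly as follows.

Pass to finite coefficients and enlarge $k(Y')$ to a normal extension of
$k(X)$. The map $P'\to(X\times X)^{(R)}$ is finite, since the $u_i^n$ are
functions on the target. The sheaf $j^{(R)}_*\cH_0$ is the invariant part of
the direct image of $j_{P'*}\cH'$. The inertia group at $\xi_i$ acts on
$\Theta$ by homotheties, so the stabilizer of every non-zero point is the
kernel $I_1$ of this action. By Proposition \ref{prext}, the pull-back in
question is therefore
$\bigoplus_\chi\cL(-\rsw\chi)\otimes{\rm Hom}_{I_1}(M_\chi,M)$, where $M$ is
the stalk of $\cF$ and $M_\chi$ is its $\chi$-part. The summand of $\chi$
contains the inclusion $M_\chi\to M$, so it is non-zero exactly when
$n_\chi\ne0$. The inclusions are compatible with passage to the limit.
\end{rmk}

\subsection{Vanishing on the boundary}

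\begin{pr}\label{prvan}
Assume {\rm (R)} and {\rm (C)}. Then the complex $Rf_!Rg_*\cM$ on
$Y\times X$ vanishes outside $V\times U^+$.
\end{pr}
{\it Proof.}
In the $\ell$-adic case, $\cM$ is represented by the projective system of
the sheaves attached to the quotients $\cF/\ell^\nu\cF$, and $Y$ does not
depend on $\nu$. So we may assume that $\Lambda$ has finitely many elements.
By (P2), it suffices to show that $Rg_*\cM$ has no cohomology with compact
support on the fiber of $f$ over a geometric point $(y,x)$ with $y\notin V$.
We may assume that this fiber is not empty.

{\it The wild case: $y\in R_Y$.}
By (P3), the fiber is the vector space $E_y\subset P$. Let $y'\in Y'$ lie
over $y$. Choose a component of $R_{Y'}$ through $y'$. It is finite and
surjective over some $D_i$ with $r_i>0$. Let $Z$ be its normalization in a
finite extension of its function field over which the forms $\rsw\chi$ and
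the isomorphism of Proposition \ref{prext}.3 are defined.

By (C), the $n$-th tensor power of $\rsw\chi$ is regular and nowhere zero on
the normal scheme $Z$. So $\rsw\chi$ itself is a nowhere vanishing linear
form on the vector bundle $E'_Z$. The smooth sheaves $\cG$ and
$\bigoplus_\chi\cL(\rsw\chi)^{\oplus n_\chi}$ on the normal scheme $E'_Z$ are
generically isomorphic, hence isomorphic. Thus $\cG|_{E'_{y'}}$ is a direct
sum of sheaves $\cL(\omega)$ with $\omega$ linear and non-zero. As $\cF_{V'}$
is constant, the sheaf $\cM'=j_{P'*}\cH'$ is a sum of copies of $\cG^\vee$
near $E'$, and it has the same property.

Let $q:P'\to P$ be the projection and $\Gamma$ the Galois group of $V'\to V$.
Then $\cM=(q_*\cM')^\Gamma$, so
$$\cM|_{E_y}=\Bigl(\,\bigoplus_{y'\mapsto y}\cM'|_{E'_{y'}}\Bigr)^\Gamma.$$
This is a smooth subsheaf of a sum of sheaves $\cL(\omega)$ with
$\omega\ne0$. Since $p$ is invertible in $\Lambda$, it is a sum of tensor
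products of such sheaves with constant sheaves. We conclude by
$R\Gamma_c(\bA^d,\cL(\omega))=0$.

{\it The tame case: $y\notin R_Y$.}
Then $x\in U^+$, so $\cF$ is tame near $x$ by Proposition \ref{prext}.1. The
assertion is \'etale local at $y$ and at $x$, and we may extend $k$ to its
algebraic closure. By Abhyankar's lemma \cite[XIII 5.3]{SGA1}, we may replace
the second factor by $\bA^d$, and the sheaf on it by a sheaf on
$\Gm^b\times\bA^{d-b}$ defined by a representation of the Kummer group
$\mu=\mu_N^b$, with $p\nmid N$. Then
$$P=Y\times\Gm^b\times\bA^{d-b}\subset\overline P=Y\times\bA^d,
\qquad f(y,v,w)=(y,\,t(y)v,\,w),$$
where $t=(t_1,\dots,t_b)$.

The Kummer torsor of $tv$ is the product of those of $t$ and of $v$. Hence
$\cH$ is the twist, by the Kummer torsor of $v$, of the pull-back of a sheaf
of $\Lambda[\mu]$-modules on $V$. By smooth base change, $\cM$ is obtained in
the same way from the direct image of that sheaf on $Y$. Filter this direct
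image by the powers of the radical of $\Lambda[\mu]$. We find that $\cM$ is a
successive extension of sheaves of the form
$${\cal B}\boxtimes{\cal T}_1\boxtimes\dots\boxtimes{\cal T}_b
\boxtimes\lambda.$$
Here the coefficients are a residue field $\lambda$ of $\Lambda[\mu]$, the
sheaf ${\cal B}$ is constructible on $Y$, and the ${\cal T}_i$ are Kummer
sheaves of rank one on $\Gm$.

By the K\"unneth formula \cite[III 1.6]{SGA5}, applying $Rg_*$ replaces each
${\cal T}_i$ by $Rg_{1*}{\cal T}_i$, where $g_1:\Gm\to\bA^1$ is the
inclusion. The fiber of $f$ is a product of points and of one line $\bA^1$
for each $i$ with $t_i(y)=0$. There is at least one such $i$, since
$y\notin V$. It remains to note that
$R\Gamma_c(\bA^1,Rg_{1*}{\cal T}_i)=0$. Up to a shift, this complex is the
cone of the restriction map from $R\Gamma(\Gm,{\cal T}_i)$ to the cohomology
of the punctured strict localization at $\infty$. Both sides vanish if
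${\cal T}_i$ is not trivial. Otherwise both have a basis consisting of $1$
and the Kummer class of the coordinate.
\qed

\section{Characteristic cycle}

We assume (R) and (C) throughout this section. In \S3.1 we express the
characteristic class in terms of Chern classes. In \S3.2 we find the same
expression for the characteristic cycle.

\subsection{Direct image of the cycle class}

We recall the definition of the characteristic class from
\cite[III \S3]{SGA5} and \cite[\S\S1--2]{cc}. Let ${\mathbf D}$ be Verdier
duality on $X$. For a constructible sheaf ${\cal B}$ of flat
$\Lambda$-modules on $Y$, there is a canonical isomorphism
\begin{equation}\label{eqker}
{\cal B}\boxtimes{\mathbf D}j_!\cF\simeq
R{\cal H}om({\rm pr}_2^*j_!\cF,{\rm pr}_1^!{\cal B})
\end{equation}
on $Y\times X$. Applying $\gamma^!$, we get
\begin{equation}\label{eqcor}
{\rm Hom}(\gamma_*\Lambda,{\cal B}\boxtimes{\mathbf D}j_!\cF)
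={\rm Hom}(\pi^*j_!\cF,{\cal B}).
\end{equation}
The same holds with $\pi$ replaced by the identity and $\gamma$ by the
diagonal $\delta$. The identity of $j_!\cF$ and the evaluation map thus give
\begin{equation}\label{eqC}
\delta_*\Lambda\longrightarrow j_!\cF\boxtimes{\mathbf D}j_!\cF
\longrightarrow\delta_*\Lambda(d)[2d].
\end{equation}
The composite is the characteristic class
$C(j_!\cF)\in H^{2d}(X,\Lambda(d))$. Over $U\times U$, the middle term is
$\cH_0(d)[2d]$, the first arrow is the product of ${\rm id}_\cF$ with the
cycle class of the diagonal, and the second arrow is the trace.

\begin{thm}\label{thmcc}
Under the conditions {\rm (R)} and {\rm (C)}, we have
$$C(j_!\cF)=(-1)^d\rank\cF\cdot\sum_{a=0}^dc_{d-a}(\Omega)\,R^a$$
in $H^{2d}(X,\Lambda(d))$.
\end{thm}
{\it Proof.}
Put $\cN=\pi^*j_!\cF\boxtimes{\mathbf D}j_!\cF$. Pulling (\ref{eqC}) back to
$Y\times X$, we see that $\pi^*C(j_!\cF)$ is the composite
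$$\gamma_*\Lambda\xrightarrow{\ c\ }\cN\xrightarrow{\ {\rm ev}\ }
\gamma_*\Lambda(d)[2d].$$

We build a similar sequence on $\overline P$. Put $\cK=Rg_*\cM(d)[2d]$. The
section $s$ of the smooth map $p_1$ has a cycle class
$[Y]\in H^{2d}_{s(Y)}(P,\Lambda(d))$, compatible with base change
\cite[Cycle]{SGA4h}. By deformation to the normal bundle, $s^*[Y]$ is the top
Chern class of that bundle. Since $Y$ is normal, the direct image of
$\Lambda_V$ is $\Lambda_Y$. So the trace on $V$ extends to a map
$s^*\cM\to\Lambda_Y$, which sends $e$ to $\rank\cF$. The product
$u=e\cup[Y]$ and this trace define maps
$$s_*\Lambda\xrightarrow{\ u\ }\cK\xrightarrow{\ \tau\ }s_*\Lambda(d)[2d].$$
By (P1), their composite is $(-1)^d\rank\cF\cdot c_d(\pi^*\Omega(R_Y))$.

By (P2) and (\ref{eqker}), both $\cK$ and $\cN$ restrict on $V\times U^+$ to
the derived direct image of $\cH(d)[2d]$ from $V\times U$. By Proposition
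\ref{prvan}, $Rf_!\cK$ is the extension by zero of this restriction. We
obtain a map $\alpha:Rf_!\cK\to\cN$, and we claim that
$$\alpha\circ Rf_!(u)=c,\qquad{\rm ev}\circ\alpha=Rf_!(\tau).$$
Both equalities hold over $V\times U$, by the description of (\ref{eqC}) over
$U\times U$. The first then holds everywhere, because (\ref{eqcor}) gives
$${\rm Hom}(\gamma_*\Lambda,\cN)={\rm End}(\pi^*j_!\cF)={\rm End}(\cF_V).$$
By adjunction, the second is an equality of maps out of $\gamma^*Rf_!\cK$.
This complex is an extension by zero from $V$, so the equality can be checked
on $V$.

It follows that
$$\pi^*C(j_!\cF)={\rm ev}\circ c=Rf_!(\tau\circ u)
=(-1)^d\rank\cF\cdot\pi^*\sum_ac_{d-a}(\Omega)\,R^a.$$
Finally, $\pi^*$ is injective. Indeed, the trace $\pi_*\Lambda\to\Lambda$ is
defined over a dense open subscheme where $\pi$ is flat, and it extends to $X$
because $X$ is normal. Its composite with $\Lambda\to\pi_*\Lambda$ is the unit
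$\deg\pi$.
\qed

\subsection{Intersection with the zero section}

Let $T^*X(\log D)$ be the vector bundle with sheaf of sections $\Omega$, and
identify $X$ with its zero section. Suppose that $r_i>0$, and let $\chi$ be a
character of $\Gr^{r_i}$ at $\xi_i$ with $n_\chi\ne0$. The form $\rsw\chi$
spans a line. Let $T_\chi$ be the closure of the corresponding point in the
projective bundle of lines in $\Omega|_{D_i}$, and let $L_\chi$ be the
tautological line bundle on $T_\chi$. Let $SS_\chi$ be the direct image of
$[L_\chi]$ in $T^*X(\log D)$, divided by the degree $[T_\chi:D_i]$.

\begin{df}[{\cite[Definition 3.2.2]{S}}]
The characteristic cycle of $\cF$ is
$$CC(\cF)=(-1)^d\Bigl(\rank\cF\cdot[X]
+\sum_{r_i>0}r_i\sum_\chi n_\chi\,SS_\chi\Bigr).$$
\end{df}

\begin{thm}\label{thmCC}
Under the conditions {\rm (R)} and {\rm (C)}, the cycle $CC(\cF)$ has
coefficients in ${\mathbb Z}[1/np]$, and
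$$C(j_!\cF)=(CC(\cF),X)_{T^*X(\log D)}$$
in $H^{2d}(X,\Lambda(d))$. Equivalently, $C(j_!\cF)$ is the class of $CC(\cF)$
in $H^{2d}(T^*X(\log D),\Lambda(d))=H^{2d}(X,\Lambda(d))$.
\end{thm}
{\it Proof.}
Put $S=S_\chi$. It lies in the closed cone of $n$-th tensor powers, and by (C)
it avoids the zero section and is finite over $D_i$. So there is a finite
surjection $S\to T_\chi$. Let $L\subset\Omega|_S$ be the pull-back of $L_\chi$.
Then $SS_\chi$ is the direct image of $[L]/[S:D_i]$.

The Galois group at $\xi_i$ preserves the multiplicities $n_\chi$, and the map
$\chi\mapsto(\rsw\chi)^{\otimes n}$ is equivariant. Hence the sum of the
$n_\chi$ with $S_\chi=S$ is divisible by the separable degree of $S$ over
$D_i$. After we group these terms, only $n$ and $p$ occur in the denominators,
both in $CC(\cF)$ and in the computation below.

The tautological section on $S$ trivializes $L^{\otimes n}(nR)$, so
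$c_1(L)=-R$. The intersection of $[L]$ with the zero section is therefore
$$c_{d-1}(\Omega|_S/L)\cap[S]
=\sum_{a=0}^{d-1}c_{d-1-a}(\Omega)\,R^a\cap[S].$$
We push this forward to $X$ and use $\sum_\chi n_\chi=\rank\cF$ for each $i$.
This gives
$$(CC(\cF),X)=(-1)^d\rank\cF\cdot\Bigl(c_d(\Omega)
+\sum_{a=0}^{d-1}c_{d-1-a}(\Omega)\,R^a\cdot\sum_ir_iD_i\Bigr),$$
which is $C(j_!\cF)$ by Theorem \ref{thmcc}.
\qed

\begin{cor}
If moreover $X$ is proper and $\Lambda$ is a finite extension of
${\mathbb Q}_\ell$, then
$\chi_c(U_{\bar k},\cF)=\deg\,(CC(\cF),X)_{T^*X(\log D)}$.
\end{cor}
{\it Proof.}
The trace of $C(j_!\cF)$ is the Euler number, by the Lefschetz--Verdier formula
\cite[III 4.4]{SGA5}.
\qed

\end{document}
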